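\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{NB}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hyp}{\mathbb{R}\mathrm{H}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hk}{\mathbin{\lrcorner}}

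\begin{document}
\title[Cone holonomy and Killing spinors with skew torsion]{Holonomy of cones and the classification of Killing spinors with skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the restricted holonomy groups of cones over complete Riemannian manifolds endowed with an arbitrary metric connection with skew torsion. They are exactly the connected groups acting transitively on a sphere and the products $\SO(n_1)\times\dots\times\SO(n_s)$ with all $n_l\geq4$. This extends B\"ar's classification of real Killing spinors to all connections with skew torsion and gives a converse to the cone correspondence of Agricola and H\"oll. In even dimension $n\neq6$, the manifold is a round sphere and the torsion vanishes. There is one series without Riemannian counterpart, with holonomy $\Sp(2j)\U(1)$ in dimension $8j-1$, and we realize it on compact homogeneous spaces. We also classify the complete manifolds with a non-real Killing number. Besides warped products, we find an exceptional $G_2$ invariant family on hyperbolic $7$-space.
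\end{abstract}
\maketitle

\section{Preliminaries}

\subsection{Introduction}
Let $(M^n,g)$ be a Riemannian spin manifold, $T$ a $3$-form, and $\nabla=\nabla^g+\frac12T$ the metric connection with torsion $T$. A \emph{Killing spinor with torsion} is a non-trivial solution of
\begin{equation}\label{eq:K}
\nabla_X\psi\ =\ \nabla^g_X\psi+\tfrac14(X\hk T)\psi\ =\ \alpha X\psi,\qquad \alpha\in\C-\{0\}.
\end{equation}
For $T=0$ and complete $M$, the possible geometries have been known for a long time. The Killing number $\alpha$ is real or imaginary. Baum showed that imaginary Killing spinors live on warped products over manifolds with a parallel spinor \cite{Ba89}. B\"ar identified real Killing spinors with parallel spinors on the cone over $M$ \cite{B93}. This cone is flat or irreducible by a theorem of Gallot \cite{Ga79}, so the lists of Berger and Wang \cite{W89} leave only the holonomy groups $\{1\}$, $\SU(m)$, $\Sp(k)$, $G_2$ and $\Spin(7)$.

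For $T\neq0$, equation \eqref{eq:K} arose from eigenvalue estimates for Dirac operators with torsion (\cite{ABK13}, \cite{BB12}). Agricola and H\"oll extended the first step of B\"ar's argument: for real $\alpha$, the solutions correspond to parallel spinors of a connection $\bar\nabla$ with skew torsion on the cone \cite{AH15}. They worked this out when $M$ is assumed to carry a metric almost contact structure, an almost contact $3$-structure or a $G_2$ structure. The case of $\SU(3)$ structures was added in \cite{ACFH15}, and further examples and integrability conditions for parallel characteristic torsion are due to Chrysikos \cite{Ch16}.

The second step has been missing. Neither de Rham's nor Berger's theorem holds for connections with skew torsion, and Reggiani's Berger-type theorem \cite{Re13} concerns the group generated by the torsion, not the holonomy group. Moreover, a complete manifold with a solution of \eqref{eq:K} for real $\alpha$ need not be Einstein or compact. The view taken in \cite[Section 1.1]{AH15} is that no classification can be had. Both \cite{AH15} and \cite{Ch16}, where $T$ is a multiple of a characteristic torsion, also point out that no solutions with $T\neq0$ and non-real $\alpha$ were known.

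\subsection{Outline}
We extend the theorems of B\"ar and Baum to equation \eqref{eq:K} on complete manifolds, for every $3$-form $T$ and every $\alpha\neq0$. No $G$ structure is given in advance, and $T$ is not assumed to be parallel, closed or bounded.

Section 2 recalls the cone construction. In Section 3 we find all restricted holonomy groups of $\bar\nabla$ (Theorem \ref{thm:hol}). The main point is that the holonomy acts transitively on the unit sphere unless $g$ has constant curvature. For $T=0$ this follows from the theorems of Gallot and Berger (see also \cite{CGKM}); our proof uses neither. We follow a geodesic that is normal to the holonomy orbits, an idea from Olmos' proof of Berger's theorem \cite{Ol05}. Along it, the Bianchi identities become linear differential equations whose non-zero solutions have poles at the focal points of the orbit. Completeness excludes these poles. Section 3.3 shows that each group in the list occurs.

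Section 4 contains the classification for real $\alpha$ (Theorem \ref{thm:real}). Like B\"ar's, it lists the holonomy groups and the numbers of Killing spinors. The list is the Riemannian one together with one new series, $\Sp(k)\U(1)$ for even $k$. It follows that the structures assumed in \cite{AH15} and \cite{ACFH15} are forced by the Killing equation, and that in even dimension $n\neq6$ only the round sphere with $T=0$ is possible (Corollary \ref{cor:base}).

Section 5 treats non-real $\alpha$ (Theorem \ref{thm:complex}). Killing numbers that are neither real nor imaginary occur in every odd dimension and in no even one.

\section{The general construction}

\subsection{The cone connection}
Manifolds are connected and $n=\dim M\geq3$. We identify a skew endomorphism $C$ with the $2$-form $g(C\,\cdot\,,\cdot)$, so that $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$. It acts on spinors by one half of the Clifford product with this form, where $XX=-|X|^2$. For a $3$-form $\Theta$ we write $g(\Theta(X,Y),Z)=\Theta(X,Y,Z)$ and $\Theta_X=\Theta(X,\cdot)$.

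Replacing $(g,T)$ by $(c^2g,c^2T)$ preserves $\nabla$ and divides $\alpha$ by $c$. We may therefore take the cone constant of \cite{AH15} to be $1$ and set
\[
\bar M=M\times\R^+,\qquad \bar g=r^2g+dr^2,\qquad \bar T=r^2T,\qquad \bar\nabla=\nabla^{\bar g}+\tfrac12\bar T .
\]
The Euler field $E=r\partial_r$ satisfies $\bar\nabla E=\Id$. The restricted holonomy group $H\subset\SO(n+1)$ of $\bar\nabla$ will be called the \emph{cone holonomy} of $(M,g,T)$, and $\h$ denotes its Lie algebra. By \cite[Section 2.1]{AH15}, $(T\bar M,\bar\nabla)$ is the pullback of its restriction to $r=1$. This restriction is the bundle $\R x\oplus TM$, $x=\partial_r$, with the connection
\begin{equation}\label{eq:D}
\cD_X=\nabla_X+x\wedge X\qquad(\text{where }\nabla x:=0).
\end{equation}
Our examples are obtained by reversing this description.

\begin{lem}\label{lem:cartan}
Let $\cV\to M$ be a Euclidean vector bundle with a metric connection $\cD$ and a unit section $x$ such that $\theta=\cD x:TM\to x^\perp$ is bijective. Suppose that
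\[
T(X,Y,Z):=\langle R^{\cD}(X,Y)x,\theta Z\rangle=\langle d^{\cD}\theta(X,Y),\theta Z\rangle
\]
is a $3$-form, and let $g=\langle\theta\,\cdot\,,\theta\,\cdot\,\rangle$. Then the cone holonomy of $(M,g,T)$ is the restricted holonomy of $\cD$.
\end{lem}
\begin{proof}
The formula $\cD_X(\theta Y)=\theta(\nabla_XY)-g(X,Y)x$ defines a metric connection $\nabla$, and $\theta$ identifies $\cD$ with \eqref{eq:D}. Antisymmetrizing shows that $\nabla$ has torsion $T$.
\end{proof}

\subsection{The cone correspondence for spinors}
Let $N_\pm$ be the dimension of the space of solutions of \eqref{eq:K} with $\alpha=\pm\frac12$, and $\Delta_{n+1}$ the complex spin module.

\begin{lem}[{\cite[Lemma 2.1]{AH15}}]\label{lem:AH}
Let $M$ be simply connected and spin. For even $n$, both $N_+$ and $N_-$ equal the dimension of the subspace of $\Delta_{n+1}$ annihilated by $\h$. For odd $n$, they are, up to order, the dimensions of the subspaces of $\Delta^+_{n+1}$ and $\Delta^-_{n+1}$ annihilated by $\h$.
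\end{lem}

We need two known algebraic facts. The first is due to Agricola and Friedrich \cite{AF04}.

\begin{lem}\label{lem:unique}
In \eqref{eq:K}, the form $T$ is determined by $g$, $\psi$ and $\alpha$.
\end{lem}
\begin{proof}
The spinor $\psi$ has no zeros, being parallel for a linear connection. The difference $\Theta$ of two torsion forms satisfies $(X\hk\Theta)\psi=0$ for all $X$. The identities $\sum_je_j(e_j\hk\Theta)=3\Theta$ and $\Theta^2+\sum_j(e_j\hk\Theta)^2=-2|\Theta|^2$ give $\Theta\psi=0$ and then $\Theta=0$.
\end{proof}

Let $(\cdot,\cdot)$ be the real part of the hermitian product of spinors. Every spinor $\psi$ defines a $3$-form
\[
\tau_\psi(X,Y,Z)=(XYZ\psi,\psi).
\]
In dimensions $6$ and $7$ the spin module is the complexification of a real Clifford module $\R^8$. A real unit spinor has stabilizer $\SU(3)$ and $G_2$, respectively.

\begin{lem}\label{lem:G2}
Let $\psi_o\in\Delta_7$ be a real unit spinor with $G_2$ form $\tau_o=\tau_{\psi_o}$, and $\nu\in\R^7$ a unit vector. Write $\Omega=-\nu\hk\tau_o=g(J\cdot,\cdot)$, and let $\Psi=\tau_o+\nu\wedge\Omega$ be the restriction of $\tau_o$ to $\nu^\perp$. Then, for $Y\in\R^7$ and $X\perp\nu$,
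\[
(Y\hk\tau_o)\psi_o=-3Y\psi_o,\qquad \nu X\psi_o=(JX)\psi_o,\qquad (X\hk\Psi)\psi_o=-2X\psi_o .
\]
\end{lem}
\begin{proof}
The map $Y\mapsto Y\psi_o$ is an isometry onto $\psi_o^\perp\subset\R^8$. Hence $YZ\psi_o=-\tau_o(Y,Z)\psi_o$ for $Y\perp Z$. This is the second identity, and it shows that $J^2=-1$ on $\nu^\perp$. Consequently $\sum_{j<k}\tau_o(Y,e_j,e_k)\tau_o(e_j,e_k)=3Y$, which gives the first identity. The third follows from $X\hk\Psi=X\hk\tau_o-\nu\wedge JX$.
\end{proof}

\section{The holonomy of the cone}

A connected subgroup of $\SO(n+1)$ that is transitive on $S^n$ is irreducible and hence closed. By the theorem of Montgomery, Samelson and Borel \cite[7.13]{Be87}, it is conjugate in $\mathrm{O}(n+1)$ to one of the following groups:
\begin{equation}\label{eq:list}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
n+1&\text{any}&2m&4k,\ k\geq2&7&8&16\\
\hline
\text{group}&\SO(n+1)&\U(m),\ \SU(m)&\Sp(k),\ \Sp(k)\U(1),\ \Sp(k)\Sp(1)&G_2&\Spin(7)&\Spin(9)\\
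\hline
\end{array}
\end{equation}

\begin{thm}\label{thm:hol}
Let $(M^n,g)$ be complete and $T$ any $3$-form. Then one of the following holds for the cone holonomy $H$.
\begin{enumerate}
\item $H$ is transitive on $S^n$, and thus appears in \eqref{eq:list}.
\item The universal cover of $M$ is the unit sphere. There is an orthogonal splitting $\R^{n+1}=V_0\oplus V_1\oplus\dots\oplus V_s$, with $s\geq0$ and $\dim V_l\geq4$ for $l\geq1$, such that
\[
H=\SO(V_1)\times\dots\times\SO(V_s)
\]
and the lift of $\bar T$ to $\R^{n+1}-\{0\}$ takes values in $\Lambda^3V_1\oplus\dots\oplus\Lambda^3V_s$.
\end{enumerate}
Conversely, each of these groups is the cone holonomy of a compact simply connected manifold.
\end{thm}

\subsection{Preparations}
In Sections 3.1 and 3.2 we work on the cone only and drop the bars. Thus $\nabla$, $T$ and $R$ are the connection, torsion and curvature of $\bar M$, and $D$ is its Levi-Civita connection, with curvature $R^D$. The two connections have the same geodesics. Passing to the universal cover, we assume $M$ to be simply connected.

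The holonomy algebras $\h_p$ form a parallel bundle containing all $R(X,Y)$. We write $x=E_p$ and let $\cN_p=(\h_px)^\perp$ be the normal space of the holonomy orbit through $x$. From $\nabla E=\Id$ we obtain
\begin{equation}\label{eq:RE}
R(X,Y)x=T(X,Y),\qquad\text{hence}\qquad \nu\hk T=0\quad\text{for all }\nu\in\cN_p .
\end{equation}
Call $p$ \emph{regular} if the orbit through $x$ has maximal dimension among all orbits of $H$. In a parallel frame along the geodesic $\exp_p(tv)$, the algebra $\h$ is constant and $E=x+tv$. Since the vectors with orbits of maximal dimension are dense in $T_p\bar M$, the regular points form a dense open set. Over this set $\cN$ is a smooth bundle.

\begin{dfn}
An \emph{admissible pair} at a regular point $p$ consists of a vector $\nu\in\cN_p$ and a symmetric endomorphism $A$ of $T_p\bar M$ such that $ACx=C\nu$ for all $C\in\h_p$.
\end{dfn}

Up to sign, $A$ extends the shape operator of the orbit. Admissible pairs form a vector space, which contains $(x,\Id)$.

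\begin{lem}\label{lem:adm}
Let $p$ be regular.
\begin{enumerate}
\item Every $\nu\in\cN_p$ belongs to an admissible pair.
\item If $(\nu,A)$ is admissible, then $\nu$ extends to a local section $\tilde\nu$ of $\cN$ with $(\nabla\tilde\nu)_p=A$.
\item If $(\nu,A)$ is admissible, then $A$ commutes with every $K\in\h_p$ satisfying $Kx=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take any local section $\tilde\nu$ of $\cN$ through $\nu$ and put $L=(\nabla\tilde\nu)_p$. Extend $C\in\h_p$ to a section of $\h$ with $(\nabla C)_p=0$. Differentiating $\langle\tilde\nu,CE\rangle=0$ gives $L^tCx=C\nu$. So $Cx\mapsto C\nu$ is a well-defined linear map on $\h_px$. It has a symmetric extension because
\[
\langle C\nu,C'x\rangle-\langle C'\nu,Cx\rangle=\langle\nu,[C',C]x\rangle=0 .
\]
This proves (1). For any such extension $A$, the map $A-L$ has values in $\cN_p$. Adding to $\tilde\nu$ a suitable section of $\cN$ vanishing at $p$ gives (2).

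If $Kx=0$, then $K\cN_p=0$ by (1). For $C\in\h_p$ it follows that
\[
AKCx=A[K,C]x=[K,C]\nu=KC\nu=KACx .
\]
Thus the symmetric endomorphism $[A,K]$ vanishes on $\h_px$. Since $K\cN_p=0$, we also have $\langle[A,K]\cN_p,\cN_p\rangle=0$. Hence $[A,K]=0$.
\end{proof}

\begin{lem}\label{lem:bianchi}
Let $(\nu,A)$ be admissible, $T'=\nabla_\nu T$ and $B(X,Y,Z)=\langle R(\nu,X)Y,Z\rangle$. Then $R(\nu,X)$ annihilates $x$ and commutes with $A$, and
\begin{align}
2B(X,Y,Z)&=T'(X,Y,Z)+3T(AX,Y,Z)-T(X,AY,Z)-T(X,Y,AZ),\label{eq:B}\\
2R^D(X,Y)\nu&=2AT(X,Y)-T(AX,Y)-T(X,AY).\label{eq:RD}
\end{align}
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:RE} and Lemma \ref{lem:adm}(3). Admissibility and the derivative of $\tilde\nu\hk T=0$ give
\begin{equation}\label{eq:two}
R(X,Y)\nu=AT(X,Y),\qquad (\nabla_XT)(Y,\nu)=T(AX,Y).
\end{equation}
Put $Z=\nu$ in the first Bianchi identity $\mathfrak S\,R(X,Y)Z=\mathfrak S\,[T(T(X,Y),Z)+(\nabla_XT)(Y,Z)]$. The quadratic terms vanish, and \eqref{eq:two} yields
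\[
B(X,Y,Z)-B(Y,X,Z)=T'(X,Y,Z)+T(AX,Y,Z)+T(X,AY,Z)-T(X,Y,AZ).
\]
A tensor that is skew in its last two arguments is determined by its antisymmetrization in the first two. The tensor given by \eqref{eq:B} has the required antisymmetrization, so \eqref{eq:B} holds. Finally, $D=\nabla-\frac12T$ has curvature
\[
R^D(X,Y)=R(X,Y)-\tfrac12(\nabla_XT)_Y+\tfrac12(\nabla_YT)_X-\tfrac12T_{T(X,Y)}+\tfrac14[T_X,T_Y].
\]
The last two terms annihilate $\nu$, and \eqref{eq:two} gives \eqref{eq:RD}.
\end{proof}

We shall also use the skew-torsion holonomy theorem of Olmos and Reggiani \cite[Thm 1.4]{OR12} and Nagy \cite{Na13}: \emph{if a proper subalgebra $\g\subset\so(W)$ acts irreducibly and $\Theta\neq0$ is a $3$-form with $\Theta_X\in\g$ for all $X$, then $\Theta$ is the bracket of a simple Lie algebra structure on $W$.} The splitting in the next lemma is that of \cite[Section 4]{AF04} and \cite[Section 2]{OR12}.

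\begin{lem}\label{lem:stht}
There are a parallel orthogonal splitting $T\bar M=V_0\oplus\dots\oplus V_s$, with $\dim V_l\geq4$ for $l\geq1$, and parallel subbundles $W_1,\dots,W_u\neq0$ with the following properties.
\begin{enumerate}
\item $\h=\h_0\oplus\so(V_1)\oplus\dots\oplus\so(V_s)$, where $\h_0\subset\so(V_0)$.
\item Suppose that $x=E_p$ has a non-zero component in each $W_i$. If $\Theta$ is a $3$-form at $p$ with $x\hk\Theta=0$ and $\Theta_X\in\h_p$ for all $X$, then $\Theta\in\Lambda^3V_1\oplus\dots\oplus\Lambda^3V_s$.
\end{enumerate}
\end{lem}
\begin{proof}
The $3$-forms $\Theta$ with all $\Theta_X\in\h_p$ form an $H$-module, so the endomorphisms $\Theta_X$ span an ideal $\g\subset\h_p$. Split $T_p\bar M$ orthogonally into a trivial $\g$-module $W_0$ and non-trivial irreducible ones $W_1,\dots,W_u$. Each $\Theta$ vanishes as soon as two arguments lie in different summands, or one lies in $W_0$. Hence $\Theta=\sum_{i\geq1}\Theta_i$ with $\Theta_i\in\Lambda^3W_i$, and $\g=\bigoplus_{i\geq1}\g_i$ with $\g_i\subset\so(W_i)$. In particular the $W_i$ are pairwise inequivalent. They are therefore invariant under the connected group $H$ and define parallel subbundles.

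Let $V_1,\dots,V_s$ be those $W_i$ for which $\g_i=\so(W_i)$ and $\dim W_i\geq4$, and let $V_0$ be the orthogonal complement of their sum. Then (1) holds. On any other $W_i$, a non-zero $\Theta_i$ is the bracket of a simple Lie algebra. This is clear in dimension $3$ and follows from the quoted theorem otherwise. A simple Lie algebra has no centre, so $\Theta_i=0$ under the assumptions of (2).
\end{proof}

\subsection{The classification in the non-transitive case}
Let $M$ be complete and $H$ not transitive on $S^n$. An open orbit of a group of isometries is also closed, so $\dim\cN_p\geq2$ everywhere. Call an admissible pair \emph{good} if $\nu\notin\R x$ and $A$ is invertible. If $(\nu,A)$ is admissible and $\nu\notin\R x$, then $(\nu+cx,A+c\,\Id)$ is good for all large $c$. Thus good pairs exist at every regular point.

Fix a good pair at $p$, and an orthonormal basis with $Ae_i=a_ie_i$. The geodesic $\gamma(t)=\exp_p(t\nu)$ is defined for all $t\in\R$. Indeed, it is a straight line missing the vertex in the flat cone over a geodesic of $M$. This is where completeness enters.

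Extend the $e_i$ to a parallel frame along $\gamma$. In this frame $E=x+t\nu$, and for $C\in\h$ we have
\[
\langle\nu,C(x+t\nu)\rangle=0,\qquad C(x+t\nu)=(1+tA)Cx .
\]
The first equation shows that $\gamma'\hk T=0$, so the frame is $D$-parallel as well. The second shows that, for $t$ outside the finite set $\{-1/a_i\}$, the point $\gamma(t)$ is regular and $\big(\gamma'(t),A(1+tA)^{-1}\big)$ is a good pair. Its eigenvectors are the $e_i$, with eigenvalues
\[
a_i(t)=\frac{a_i}{1+ta_i}.
\]
The components $T_{ijk}(t)$ and $B_{ijk}(t)$ are smooth on all of $\R$. Outside the finite set, \eqref{eq:B} reads
\begin{equation}\label{eq:ode}
2B_{ijk}=\dot T_{ijk}+\big(3a_i(t)-a_j(t)-a_k(t)\big)T_{ijk}.
\end{equation}

\begin{lem}\label{lem:pure}
$T_{ijk}$ vanishes identically unless $a_i=a_j=a_k$.
\end{lem}
\begin{proof}
After permuting the indices we may assume $a_j\neq a_k$. Then $B_{ijk}=0$, since $R(\gamma',e_i)$ commutes with $A(1+tA)^{-1}$. Put
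\[
v(t)=(1+ta_i)^3\,T_{ijk}(t),\qquad w(t)=(1+ta_j)(1+ta_k).
\]
By \eqref{eq:ode}, $v/w$ is locally constant outside a finite set. As $v$ is smooth and $w$ has only simple zeros, $v=cw$ on $\R$ with a single constant $c$. But $v$ has a multiple zero at $t=-1/a_i$. Hence $c=0$.
\end{proof}

\begin{lem}\label{lem:flat}
The cone metric is flat.
\end{lem}
\begin{proof}
By Lemma \ref{lem:pure} and \eqref{eq:RD}, $R^D(X,Y)\nu=0$ for every good pair. By linearity and the symmetries of $R^D$, we get $R^D(\nu,\cdot)=0$ for all $\nu\in\cN$ over the regular set.

Given a good pair, choose $\tilde\nu$ as in Lemma \ref{lem:adm}(2). Since $\nu\hk T=0$, also $(D\tilde\nu)_p=A$. Differentiating $R^D(\tilde\nu,\cdot)=0$ and using the second Bianchi identity gives
\[
(D_\nu R^D)(X,Y)+R^D(AX,Y)+R^D(X,AY)=0 .
\]
Applied to the good pairs along $\gamma$, this says that $(1+ta_i)(1+ta_j)R^D(e_i,e_j)$ is parallel, first outside a finite set and then on $\R$ by continuity. It vanishes at $t=-1/a_i$, hence at $t=0$. So $R^D=0$ on the dense set of regular points.
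\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:hol}]
Suppose that $H$ is not transitive. By Lemma \ref{lem:flat}, the simply connected complete manifold $M$ is the unit sphere and $\bar M=\R^{n+1}-\{0\}$.

Take the splitting of Lemma \ref{lem:stht}, and a regular point $p$ at which $E$ has a non-zero component in every $W_i$. Such points are dense, again because $E=x+tv$ along geodesics. By Lemma \ref{lem:stht}(1), an admissible pair stays admissible if $A$ is replaced by its block diagonal part with respect to $V_0,\dots,V_s$. So we can choose a good pair at $p$ and an eigenbasis such that each $e_i$ lies in some $V_l$.

By \eqref{eq:ode} and Lemma \ref{lem:pure}, $B_{ijk}=0$ unless $a_i=a_j=a_k$, and in that case
\begin{equation}\label{eq:ode2}
\frac{d}{dt}\big[(1+ta_i)T_{ijk}\big]=2(1+ta_i)B_{ijk}.
\end{equation}
In particular $B$ is a $3$-form. It satisfies $B_X=R(\gamma',X)\in\h$ and $E\hk B=0$. Lemma \ref{lem:stht}(2) applies at $\gamma(t)$ for all but finitely many $t$, so $B\in\bigoplus_{l\geq1}\Lambda^3V_l$ along $\gamma$.

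Suppose now that $e_i,e_j,e_k$ do not lie in a common $V_l$ with $l\geq1$. Then $(1+ta_i)T_{ijk}$ is constant by \eqref{eq:ode2} or Lemma \ref{lem:pure}, and it vanishes at $t=-1/a_i$. Hence $T\in\bigoplus_{l\geq1}\Lambda^3V_l$ at $p$, and by density everywhere.

It follows that each $T_X$ preserves the $V_l$ and vanishes on $V_0$. So the $V_l$ are $D$-parallel, that is, constant subspaces of $\R^{n+1}$. On $V_0$ the connection $\nabla$ agrees with the flat connection $D$, whence $\h_0=0$.
\end{proof}

\subsection{Examples}
We return to the notation of Section 2. The following three constructions prove the converse part of Theorem \ref{thm:hol}.

\begin{exa}[Homogeneous spheres]\label{exa:spheres}
Let $G\neq\Sp(k)\U(1)$ be a group from \eqref{eq:list}, $K$ the stabilizer of a unit vector $x$, and $Q$ an invariant inner product on $\g$. For $G=\SO(n+1),\SU(2),G_2,\Spin(7)$ put $\mathfrak l=\g$. In the other cases let $\mathfrak l$ be the stabilizer of the Hopf fibre through $x$, so that $(\g,\mathfrak l)$ is a symmetric pair for $\C\mathrm{P}^{m-1}$, $\mathbb{H}\mathrm{P}^{k-1}$ or $S^8$. Set
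\[
\m_1=\mathfrak l\cap\kk^\perp,\qquad \m_2=\mathfrak l^\perp .
\]
Then $\m_1x\perp\m_2x$, and $[\m_1,\m_2]\neq0$ whenever $\m_2\neq0$. Moreover $|Xx|^2=c_iQ(X,X)$ on $\m_i$ with constants $c_i>0$. This holds because a non-zero $\m_i$ is either $K$-irreducible or the algebra $\mathfrak{sp}(1)$ acting on $\mathbb H$.

Let $\omega:\g\to\g$ be the identity on $\kk$ and multiplication by $s_i>0$ on $\m_i$, with $s_1\neq1$. It defines an invariant metric connection $\cD$ on $G\times_K\R^{n+1}$ with
\[
\theta X=\omega(X)x,\qquad R^{\cD}(X,Y)=[\omega X,\omega Y]-\omega[X,Y].
\]
For $X\in\m_i$, $Y\in\m_j$ and $Z\in\m_l$, the tensor of Lemma \ref{lem:cartan} is
\[
T(X,Y,Z)=c_ls_l(s_is_j-s_l)\,Q([X,Y],Z).
\]
The last factor vanishes unless none or exactly two of the arguments lie in $\m_2$. So $T$ is a $3$-form if $\m_2=0$, or if
\[
c_1s_1(s_2^2-s_1)=c_2s_2^2(s_1-1).
\]
This equation has a solution $s_2>0$ for every $s_1$ near $1$. The resulting $T$ is non-zero unless $G=\SO(n+1)$.

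By H.-C.~Wang's theorem \cite[Thm II.11.8]{KN63}, the holonomy algebra is the smallest subspace that contains the values of $R^{\cD}$ and is invariant under $\mathrm{ad}\,\omega(\g)$. As $\omega$ is bijective, it is the ideal generated by these values. This ideal is non-zero, so it equals $\g$ if $\g$ is simple. For $\SO(4)$ it contains the diagonal $\kk=\so(3)$ and again equals $\g$.

For $\U(m)$ and $\Sp(k)\Sp(1)$, write $\g=\g'\oplus\g''$ with $\g'=\mathfrak{su}(m)$ or $\mathfrak{sp}(k)$. The ideal contains $\g'$, since $0\neq R^{\cD}(\m_1,\m_2)\subset\m_2\subset\g'$. For $X,Y\in\m_2$ we have
\[
R^{\cD}(X,Y)\equiv(1-s_1)[X,Y]_{\m_1}\mod\g' ,
\]
and the vectors $[X,Y]_{\m_1}$ span the irreducible module $\m_1$. Finally $\m_1\not\subset\g'$, for otherwise $\g''\subset\kk$. Thus the cone holonomy is $G$ in all cases.
\end{exa}

\begin{exa}[The group $\Sp(k)\U(1)$]\label{exa:twist}
We twist a $3$-Sasakian manifold by an abelian instanton, in the spirit of Joyce \cite{Jo92} and Swann \cite{Sw10}. For $k\geq2$, the Grassmannian $\Gr$ of $2$-planes in $\C^{k+1}$ is both K\"ahler and quaternionic K\"ahler, and its complex structure commutes with its quaternionic structure. Let $S\to\Gr$ be the associated $3$-Sasakian $\SO(3)$-bundle \cite[Ch.~13]{BG08}, with Reeb fields $\xi_a$ and metric $g_{\Gr}+\eta_1^2+\eta_2^2+\eta_3^2$.

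Let $P\to\Gr$ be the circle bundle of the determinant of the tautological bundle. Identify its structure group with the circle in $\SO(3)$ generated by $\xi_1$, and let $\zeta$ be the vertical field corresponding to $\xi_1$. The invariant connection form $\beta$ with $\beta(\zeta)=1$ has as curvature a non-zero multiple $\Phi=d\beta$ of the K\"ahler form.

Define $M^{4k-1}$ to be the quotient of $S\times_{\Gr}P$ by the free circle action generated by $\xi_1-\zeta$. With $\eta=\eta_1+\beta$, the tensors
\[
g=g_{\Gr}+\eta^2+\eta_2^2+\eta_3^2,\qquad T=\eta\wedge\Phi
\]
descend to $M$. They are invariant under $\SU(k+1)$. This group is transitive on $M$, because its isotropy group in $\Gr$ acts on the fibre of $S\times_{\Gr}P$ through a surjection $\U(2)\to\SO(3)\times\U(1)$. So $M$ is compact with finite fundamental group. All data are real analytic, and the cone holonomy can be computed over any connected open set.

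A local section of $P$ identifies $M$ locally with $S$ and turns $\beta$ into a $1$-form on the base. Let $\cD^0$ be the connection \eqref{eq:D} of the Levi-Civita connection of $S$. It preserves complex structures $J_1,J_2,J_3=J_1J_2$ with $J_ax=\xi_a$, and its curvature annihilates $x$. View $\Phi$ as a skew endomorphism. It commutes with the $J_a$ and annihilates $x,\xi_1,\xi_2,\xi_3$. Put
\[
\cD=\cD^0+\beta\otimes J_1+\eta\otimes\Phi .
\]
Then $\theta=\Id+\beta\otimes\xi_1$ induces the metric $g$. The curvature of $\cD^0+\beta\otimes J_1$ maps $x$ to $\Phi\otimes\xi_1$, and therefore
\[
d^{\cD}\theta(X,Y)=\Phi(X,Y)\xi_1+\eta(X)\Phi Y-\eta(Y)\Phi X .
\]
Pairing with $\theta Z$ gives $(\eta\wedge\Phi)(X,Y,Z)$, so Lemma \ref{lem:cartan} applies. Furthermore
\[
\cD J_1=0,\qquad \cD J_2=2\beta\otimes J_3,\qquad \cD J_3=-2\beta\otimes J_2 .
\]
Hence $H\subset\Sp(k)\U(1)$. Since $d\beta\neq0$, the algebra $\h$ projects onto $\mathfrak u(1)$ and is not semisimple. By the first part of Theorem \ref{thm:hol}, $H$ is conjugate to $\U(2k)$ or to $\Sp(k)\U(1)$. Thus $H=\Sp(k)\U(1)$, for $M$ and for its compact universal cover.
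\end{exa}

\begin{exa}[Products]
Let $\R^{n+1}=V_0\oplus\dots\oplus V_s$ with $4\leq\dim V_l\leq n$ for $l\geq1$. Choose smooth maps $\sigma_l:S^n\to\Lambda^4V_l$ such that the forms $y\hk\sum_l\sigma_l(y)$, $y\in S^n$, span $\bigoplus_{l\geq1}\Lambda^3V_l$. This only requires prescribing their values at finitely many points. Then
\[
\bar T_y=|y|^{-2}\,y\hk\sum_l\sigma_l(y/|y|)
\]
is the cone torsion of a $3$-form on the unit sphere, and $H\subset\prod_l\SO(V_l)$ is not transitive. By the first part of Theorem \ref{thm:hol}, $H=\prod_j\SO(V'_j)$ and $\bar T$ takes values in $\bigoplus_j\Lambda^3V'_j$. Each $V_j'$ lies in some $V_l$, so the choice of the $\sigma_l$ forces $H=\prod_l\SO(V_l)$.
\end{exa}

\section{Real Killing numbers}

\subsection{The classification}
After rescaling, a real Killing number is $\pm\frac12$.

\begin{thm}\label{thm:real}
Let $(M^n,g)$ be complete and simply connected, and $T$ any $3$-form. Then $M$ is spin and carries a Killing spinor with torsion $T$ and $\alpha=\pm\frac12$ if and only if its cone holonomy appears in the following table. For a suitable orientation, $(N_+,N_-)$ is as listed.
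\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$n$&$H$&$(N_+,N_-)$\\
\hline\hline
any&$\{1\}$&$(2^{[n/2]},2^{[n/2]})$\\
\hline
$2m-1$, $m$ odd&$\SU(m)$&$(1,1)$\\
\hline
$2m-1$, $m$ even&$\SU(m)$&$(2,0)$\\
\hline
$4k-1$, $k\geq2$&$\Sp(k)$&$(k+1,0)$\\
\hline
$4k-1$, $k$ even&$\Sp(k)\U(1)$&$(1,0)$\\
\hline
$6$&$G_2$&$(1,1)$\\
\hline
$7$&$\Spin(7)$&$(1,0)$\\
\hline
\end{tabular}
\end{center}
In the first line, $M$ is the unit sphere and $T=0$. Every other line is realized by a compact simply connected homogeneous space with $T\neq0$.
\end{thm}
\begin{proof}
If $\h$ annihilates a non-zero spinor, the connected subgroup of $\Spin(n+1)$ with Lie algebra $\h$ does not contain $-1$. It is then isomorphic to $H$, and the holonomy bundle provides a spin structure. By Lemma \ref{lem:AH}, it remains to find the invariant spinors of the groups in Theorem \ref{thm:hol}.

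A factor $\SO(V_l)$ has none, because $e_1e_2$ is invertible in the Clifford algebra. In case (2) of Theorem \ref{thm:hol} we thus have $s=0$, so $H=\{1\}$ and $T=0$. The same argument excludes $\SO(n+1)$.

As a $\mathfrak u(m)$-module, $\Delta_{2m}=\bigoplus_p\Lambda^p\C^m\otimes\det^{-1/2}$, and the chirality is the parity of $p$. The $\SU(m)$-invariants are the lines $p=0$ and $p=m$. The centre of $\mathfrak u(m)$ acts non-trivially on both, which excludes $\U(m)$.

Under $\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)$ one has $\Delta_{4k}=\bigoplus_{p=0}^k\Lambda_0^{k-p}\C^{2k}\otimes S^p\C^2$, see \cite{W89}. The $\Sp(k)$-invariants form the $\mathfrak{sp}(1)$-module $S^k\C^2$, which lies in one half-spin module and has weights $k,k-2,\dots,-k$. So $\Sp(k)\Sp(1)$ has no invariant spinor, while $\Sp(k)\U(1)$ has one for even $k$ and none for odd $k$.

The groups $G_2$ and $\Spin(7)$ have one invariant spinor each \cite{W89}. The group $\Spin(9)$ has none, since it splits $\Delta_{16}$ into irreducible modules of dimensions $44$, $84$ and $128$ \cite{GKRS98}. The last assertion follows from Examples \ref{exa:spheres} and \ref{exa:twist}.
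\end{proof}

\subsection{Corresponding structures on the base}
A \emph{characteristic connection} $\nabla^c$ of a $G$ structure is a metric connection with skew torsion $T^c$ that preserves it; we write $R^c$ for its curvature. For a metric almost contact structure $(\phi,\xi,\eta)$ we use the conventions of \cite{AH15}: $F(X,Y)=g(X,\phi Y)$, and $\xi^\perp$ carries the complex structure $J=-\phi$.

\begin{cor}\label{cor:base}
Let $(M^n,g,T)$ be complete, with a Killing spinor with torsion for $\alpha=\pm\frac12$.
\begin{enumerate}
\item If $n$ is even and $n\neq6$, then $M$ is the unit sphere and $T=0$.
\item If $n=6$ or $n=7$, then $M$ has an $\SU(3)$ structure, respectively a $G_2$ structure, with a characteristic connection. It is defined by a real unit spinor $\psi$, and $T^c=T+2\alpha\tau_\psi$, respectively $T^c=T+\frac43\alpha\tau_\psi$.
\item If $n=2m-1\neq7$ and $M$ is simply connected, then $M$ has a metric almost contact structure with a characteristic connection, and $T^c=T+2\eta\wedge F$. Unless $n\equiv7\bmod8$ and $H=\Sp(m/2)\U(1)$, the structure can be chosen such that
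\begin{equation}\label{eq:ric}
\mathrm{tr}_{\C}\big(R^c|_{\xi^\perp}\big)=i(m-2)\,d\eta .
\end{equation}
\end{enumerate}
Conversely, any structure as in $(2)$, and any structure as in $(3)$ that satisfies \eqref{eq:ric}, yields a Killing spinor with the torsion $T$ given by these formulas.
\end{cor}
\begin{proof}
(1) Apply Theorem \ref{thm:real} to the universal cover. An even-dimensional sphere has no proper orientable quotient.

(2) Equation \eqref{eq:K} is real and its solutions have constant length, so we may take $\psi$ real and of length one. By Lemma \ref{lem:G2}, $(X\hk\tau_\psi)\psi$ equals $-2X\psi$ for $n=6$ and $-3X\psi$ for $n=7$. Hence \eqref{eq:K} is equivalent to $\nabla^c\psi=0$. For $n=7$ this is the computation of \cite[Section 4.3]{AH15}.

(3) Metric almost contact structures correspond to orthogonal complex structures $J$ on $\R x\oplus TM$, with $Jx=\xi$. Let $\nabla^c$ have torsion $T+2\eta\wedge F$. By \eqref{eq:D}, $\cD_X=\nabla^c_X+C_X$ with $C_X=x\wedge X-(\eta\wedge F)_X$. Here $C_\xi$ equals $J$ on the plane spanned by $x,\xi$ and $-J$ on its complement, while $C_X=x\wedge X+\xi\wedge JX$ for $X\perp\xi$.

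So $C_X$ commutes with $J$ and has complex trace $-i(m-2)\eta(X)$. It follows that $\cD J=0$ if and only if $\nabla^c$ is characteristic, as in \cite[Section 3.1]{AH15}. In that case \eqref{eq:ric} says that $\cD$ is flat on the determinant bundle, that is, $H\subset\SU(m)$. Both directions now follow from Theorem \ref{thm:real} and Lemma \ref{lem:AH}.
\end{proof}

\begin{NB}
Completeness cannot be dropped, even for $T=0$. The sine cone over an Einstein--Sasaki manifold of non-constant curvature has even dimension and carries real Killing spinors. On the other hand, assuming compactness would lose examples. By Corollary \ref{cor:base}, flat $\R^{2m-1}$ with a constant almost contact structure and $T=-2\eta\wedge F$ carries Killing spinors with torsion for $\alpha=\frac12$ or $\alpha=-\frac12$.
\end{NB}

\section{Non-real Killing numbers}

\subsection{Preparations}
The sign of $\alpha$ can be changed by applying the volume element for even $n$, and by reversing the orientation for odd $n$. After rescaling we may thus assume
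\[
\alpha=\lambda+\tfrac i2,\qquad\lambda\in\R .
\]
Following Baum \cite{Ba89}, we study the length of a solution $\psi$ of \eqref{eq:K}. Define a function, a vector field and a $2$-form by
\[
f=|\psi|^2>0,\qquad g(V,X)=(iX\psi,\psi),\qquad \omega(X,Y)=(iXY\psi,\psi).
\]
Where $V\neq0$, we put $\nu=V/|V|$ and $\Omega=\omega/|V|=g(J\cdot,\cdot)$.

\begin{lem}\label{lem:f}
We have
\[
\mathrm{grad}\,f=V,\qquad \nabla^gV=f\,\Id,\qquad V\hk T=4\lambda\omega,
\]
and $q=f^2-|V|^2$ is a non-negative constant. If $\lambda\neq0$, then wherever $V\neq0$ the endomorphism $J$ is a complex structure on $\nu^\perp$, and
\[
f\,\Omega=-\nu\hk\tau_\psi,\qquad \nabla^g_\nu\Omega=0 .
\]
In particular, $\lambda\neq0$ forces $n$ to be odd.
\end{lem}
\begin{proof}
Equation \eqref{eq:K} gives $X(f)=2(\alpha X\psi,\psi)=g(V,X)$ and
\[
g(\nabla^g_YV,X)+\tfrac12T(V,X,Y)=g(\nabla_YV,X)=2(i\alpha XY\psi,\psi)=f\,g(X,Y)+2\lambda\omega(X,Y).
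\]
The symmetric and skew parts are the claimed formulas for $\nabla^gV$ and $V\hk T$. They imply $dq=0$, and $q\geq0$ by the Cauchy--Schwarz inequality.

Let $\lambda\neq0$ and $\kappa=f/|V|$. Then $\nu\hk T=4\lambda\Omega$, and hence $\nu\hk\omega=0$. For a unit vector $Y\perp\nu$ we get $\nabla_Y\nu=\kappa Y-2\lambda JY$. Differentiate $\omega(\nu,\cdot)=0$ in the direction $Y$ and evaluate on $Z\perp\nu$. Since $i\nu Z$ is hermitian, the result is
\[
\omega(\kappa Y-2\lambda JY,Z)+2(i\alpha\,\nu ZY\psi,\psi)=0 .
\]
For $Z=Y$ this reads $2\lambda|V|\,(|JY|^2-1)=0$, so $J^2=-1$ on $\nu^\perp$. For $Z\perp Y$ it then reads $\kappa\,\omega(Y,Z)+\tau_\psi(\nu,Y,Z)=0$, which is $f\Omega=-\nu\hk\tau_\psi$.

For orthogonal $Y,Z\perp\nu$ we further obtain
\[
(\nabla_\nu\omega)(Y,Z)=2(i\alpha\,YZ\nu\psi,\psi)=-\tau_\psi(\nu,Y,Z)=\kappa\,\omega(Y,Z).
\]
As $\nu(|V|)=\kappa|V|$ and $\nabla_\nu\nu=0$, this means $\nabla_\nu J=0$. Since $\nabla_\nu=\nabla^g_\nu+2\lambda J$, also $\nabla^g_\nu J=0$.
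\end{proof}

In particular, where $V\neq0$, the Killing equation in the direction $\nu$ is
\begin{equation}\label{eq:radial}
\nabla^g_\nu\psi+\lambda\,\Omega\psi=\alpha\,\nu\psi .
\end{equation}

\subsection{Examples}

\begin{exa}[Warped products]\label{exa:warp}
Let $(L^{n-1},h)$ be a complete spin manifold, and $\varphi\neq0$ a parallel spinor for a metric connection with skew torsion $T_L$. If $\dim L$ is even, take $\varphi$ to be a half-spinor. Put
\[
M=\R\times L,\qquad g=dt^2+e^{2t}h,\qquad \nu=\partial_t .
\]
Along $\{0\}\times L$, the bundle $\ker(i\nu-1)$ is the spinor bundle of $L$, or a half-spinor bundle. We orient $M$ so that it contains $\varphi$, and extend $\varphi$ by $\nabla^g$-parallel transport along the $t$-lines. For $X\perp\nu$, the spinorial Gauss formula gives
\[
\nabla^g_X\varphi=\nabla^h_X\varphi+\tfrac12\nu X\varphi=-\tfrac14(X\hk e^{2t}T_L)\varphi+\tfrac i2X\varphi .
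\]

\underline{Case $\lambda=0$}: The spinor $\psi=e^{t/2}\varphi$ solves \eqref{eq:K} with $T=e^{2t}T_L$ and $\alpha=\frac i2$.

\underline{Case $\lambda\neq0$}: Assume that $n=2\ell+1$ and that $\varphi$ is pure. This means $X(JX)\varphi=-i|X|^2\varphi$ for an almost hermitian structure $J$ on $L$. Such data amount to a connection with skew torsion and holonomy in $\SU(\ell)$. With $\Omega=g(J\cdot,\cdot)$ we have $\Omega\varphi=-i\ell\varphi$ and $\nu(JX)\varphi=-X\varphi$. Hence
\[
T=4\lambda\,dt\wedge\Omega+e^{2t}T_L,\qquad \psi=e^{(\frac12+i(\ell-1)\lambda)t}\varphi
\]
solve \eqref{eq:K} with $\alpha=\lambda+\frac i2$. Taking $L=\C^\ell$ gives a solution on the hyperbolic space $\Hyp^{2\ell+1}$ for every $\lambda$.
\end{exa}

\begin{exa}[An exceptional family on $\Hyp^7$]\label{exa:H7}
Use normal coordinates $y=t\nu$, $|\nu|=1$, around a point $o\in\Hyp^7$, and trivialize all bundles by radial $\nabla^g$-parallel transport. Then $\nabla^g_\nu=\partial_t$. For $X\perp\nu$ we have, on spinors,
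\[
\nabla^g_X=\partial_X+\frac{\cosh t-1}{2\sinh t}\,\nu X,\qquad\text{and}\qquad\partial_X\nu=\frac X{\sinh t}.
\]
Fix a real unit spinor $\psi_o$ and take $\tau_o,\Omega,J,\Psi$ from Lemma \ref{lem:G2}. Let $\hat\Psi=\Psi(J\cdot,\cdot,\cdot)$ be the second $3$-form of the $\SU(3)$ structure on $\nu^\perp$; up to a fixed sign it equals $\nu\hk*\tau_o$. Put $u_\pm=\frac12(1\pm i\nu)\psi_o$, $z=\frac12+2i\lambda$ and $c_\pm=e^{\pm zt}$. We claim that
\[
\psi=c_+u_++c_-u_-,\qquad T=4\lambda\,\nu\wedge\Omega+b_1\Psi+b_2\hat\Psi,\qquad b_1=-\frac{\sin4\lambda t}{\sinh t},\quad b_2=\frac{\cos4\lambda t-1}{\sinh t},
\]
solve \eqref{eq:K} with $\alpha=\lambda+\frac i2$. Both are $G_2$ invariant. They are smooth at $o$, since the coefficients in
\[
\psi=\cosh(zt)\,\psi_o+i\,\frac{\sinh(zt)}t\,y\psi_o,\qquad
T=b_1\tau_o-\frac{4\lambda+b_1}{t^2}\,y\wedge(y\hk\tau_o)\pm\frac{b_2}t\,y\hk*\tau_o
\]
are even analytic functions of $t$.

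Splitting the identities of Lemma \ref{lem:G2} into the eigenspaces of $i\nu$ gives, for $X\perp\nu$,
\[
\Omega u_\pm=\mp3iu_\pm,\quad (JX)u_\pm=\nu Xu_\pm=\pm iXu_\pm,\quad (X\hk\Psi)u_\mp=-2Xu_\pm,\quad (X\hk\hat\Psi)u_\mp=\mp2iXu_\pm .
\]
The first relation and $\nu u_\pm=\mp iu_\pm$ give \eqref{eq:radial}. For $X\perp\nu$ we have $\partial_X\psi=\frac{i(c_+-c_-)}{2\sinh t}X(u_++u_-)$, and therefore
\begin{align*}
\nabla^g_X\psi&=\tfrac i2X\psi+\sum_\pm\frac{\pm i(e^{\pm4i\lambda t}-1)}{2\sinh t}\,c_\mp Xu_\pm,\\
\tfrac14(X\hk T)\psi&=\lambda X\psi-\tfrac12\sum_\pm(b_1\pm ib_2)\,c_\mp Xu_\pm .
\end{align*}
Since $b_1\pm ib_2=\pm i(e^{\pm4i\lambda t}-1)/\sinh t$, the two sums cancel. This proves the claim.
\end{exa}

\subsection{The classification}

\begin{thm}\label{thm:complex}
Let $(M^n,g)$ be a complete spin manifold, $T$ any $3$-form, and $\psi$ a Killing spinor with torsion for $\alpha=\lambda+\frac i2$. Up to isometry and a constant factor of $\psi$, one of the following holds.
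\begin{enumerate}
\item $(M,g,T,\psi)$ is a warped product as in Example \ref{exa:warp}.
\item $\lambda=0$, $T=0$, and $\psi$ is a Riemannian Killing spinor on $\Hyp^n$.
\item $\lambda\neq0$, $n=7$, and $(M,g,T,\psi)$ is the solution of Example \ref{exa:H7}.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:unique} it suffices to identify $M$, $g$ and $\psi$. We distinguish two cases according to the constant $q$ of Lemma \ref{lem:f}.

\underline{Case $q=0$}: Here $|V|=f$, so $i\nu\psi=\psi$. The function $t=\log f$ has unit gradient $\nu$ and Hessian $g-dt^2$. The flow of $\nu$ therefore identifies $M$ with $(\R\times L,dt^2+e^{2t}h)$, where $L=\{t=0\}$ is complete.

If $\lambda\neq0$, then $n=2\ell+1$, and $\omega(X,JX)=f$ for unit vectors $X\perp\nu$. As $iX(JX)$ is a hermitian involution, this means $X(JX)\psi=-i\psi$. So $\psi$ is pure, $\Omega\psi=-i\ell\psi$ and $\nu(JX)\psi=-X\psi$.

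For any $\lambda$, write $T=4\lambda\,dt\wedge\Omega+T_1$ with $\nu\hk T_1=0$. For $X\perp\nu$, the first summand contributes $\lambda X\psi$ to $\frac14(X\hk T)\psi$. By the Gauss formula, \eqref{eq:K} then says that $\varphi=\psi|_L$ is parallel for the connection with torsion $T_L=T_1|_L$. Solving \eqref{eq:radial} along the $t$-lines gives the spinor of Example \ref{exa:warp}.

\underline{Case $q>0$}: Along a unit speed geodesic starting in the direction of $V$, we have $\ddot f=f$ and $f^2-\dot f^2=q$. So $f$ attains the value $\sqrt q$ at some point $o$, and $V_o=0$. A complete manifold with a non-zero solution of $\mathrm{Hess}\,f=fg$ that has a critical point is $\Hyp^n$ \cite{Ta65}. After scaling $\psi$ we have $f=\cosh t$, where $t$ is the distance from $o$, and $\nu=\partial_t$.

If $\lambda=0$, then \eqref{eq:radial} shows that $\psi$ agrees along every ray from $o$ with the Riemannian Killing spinor having the same value at $o$. This is (2).

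Let $\lambda\neq0$. By Lemma \ref{lem:f}, $\Omega$ is parallel along each ray, with limit $-\nu\hk\tau_{\psi(o)}$ at $o$. Hence $\nu\hk\tau_{\psi(o)}$ is a complex structure on $\nu^\perp$ for every unit vector $\nu\in T_oM$. In other words, $\tau_{\psi(o)}$ is a two-fold vector cross product, and these exist only for $n=3$ and $n=7$ \cite{BG67}. In dimension $3$ every spinor satisfies $|V|=f$, so $n=7$.

Write $\psi(o)=\psi_1+i\psi_2$ with real spinors $\psi_1,\psi_2$. Then $V_o=0$ means $(X\psi_1,\psi_2)=0$ for all $X$, so $\psi_1$ and $\psi_2$ are linearly dependent. After multiplication by a constant, $\psi(o)$ is a real unit spinor $\psi_o$. Now $\Omega$ is the form of Example \ref{exa:H7}, and \eqref{eq:radial} is a linear ordinary differential equation along each ray, with initial value $\psi_o$. Thus $\psi$ is the spinor of that example.
\end{proof}

\end{document}
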